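# The absence of interacting universal states for six or more trapped bosons at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three bosons with infinite scattering length in an isotropic harmonic trap have interacting eigenstates that are exactly independent of the three-body parameter $\theta$. We determine when such states exist for $N\ge5$ bosons. For $N\ge6$ there are none: every $\theta$-independent eigenstate, at any energy and angular momentum, is an ideal-gas eigenstate that vanishes when two atoms meet. For $N=5$ interacting $\theta$-independent states exist, but only with angular momentum and parity $0^-$. No assumption is made about the interaction of four or more atoms at short distances. We also show that the universal three-body exponents are transcendental, and that no two of them differ by a rational number.

---

Near a Feshbach resonance a Bose gas can be brought to unitarity, where the scattering length $a$ is infinite, and such gases have been studied experimentally [1]. The interaction still contains one parameter in this limit. Because of the Efimov effect [2], a phase $\theta$ is needed to describe three atoms at short distances. It is natural to ask whether there are many-body states that do not feel it.

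The question is sharpest for a few atoms in a trap. Jonsell, Heiselberg, and Pethick [3] showed that the gas-like state of three trapped bosons becomes exactly independent of $\theta$ as $a\to\infty$. They suggested that a similar insensitivity might hold for more atoms and for bulk matter. Werner and Castin [4] obtained the complete three-body spectrum at unitarity, and showed that these *universal* states have no three-body losses in the zero-range limit. For four bosons, numerical work has found levels with little or no detectable dependence on the three-body interaction [5,6]. Such calculations cannot distinguish a small dependence from none, and we know of no exact result for larger systems.

In this Letter we settle the question for all $N\ge5$. We set $\hbar=m=1$ and consider the relative motion of $N$ identical spinless bosons in a trap of frequency $\omega$. Separations are denoted by $\mathbf r_{ij}$ and centers of mass by $\mathbf c_{ij\dots}$. The wave function is locally square integrable and obeys the noninteracting Schrödinger equation when all positions are distinct. At short distances

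$$
\Psi=\frac{A}{r_{12}}+O(r_{12}),\qquad \Psi\simeq B\,\rho^{-2}\sin(|s_0|\ln\rho+\theta)\,\Phi_0 . \tag{1}
$$

Here $\rho^2=\sum_{i=1}^3|\mathbf r_i-\mathbf c_{123}|^2$, $s_0\simeq1.00624\,i$, and $\Phi_0$ is the real hyperangular function of the Efimov channel. The amplitude $A$ depends on $\mathbf c_{12},\mathbf r_3,\dots$, and $B$ on $\mathbf c_{123},\mathbf r_4,\dots$. More precisely, wherever the coincident atoms form separate pairs and triples, $\Psi$ is locally in the domain of the sum of their two- and three-body Hamiltonians. Nothing is imposed where four or more atoms meet.

A state is universal if it obeys Eq. (1) for every $\theta$, that is, if $B\equiv0$. It is interacting if $A\not\equiv0$. Our result is the following.

> *For $N\ge6$, $B\equiv0$ implies $A\equiv0$. For $N=5$, $B\equiv0$ implies that $A$ is a pseudoscalar, and interacting universal states with this symmetry, $0^-$, exist.*

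The proof has three steps. In each, an integral of the wave function is known to vanish, and we let a three-body singularity approach the domain of integration. The first step is related to the fact that sources with corners must radiate [7]. Before taking these steps we need some properties of two and three atoms.

Near a pair or a triple, the wave function separates into channels $\rho^\gamma\Phi$, where $\rho$ is the hyperradius of the cluster. For a pair, $\gamma=-1$ in the $s$ wave and $\gamma=l$ for $l=2,4,\dots$. For a triple, $\gamma=s-2$. Some three-body channels vanish at two-body contact and do not contribute to $A$. The others, which we call interacting and take orthogonal to these, have $A\propto y^{s-1}Y_{lm}(\hat{\mathbf y})$, with $\mathbf y=\mathbf r_3-\mathbf c_{12}$.

Let $\Phi_s$ be the sum of the three Faddeev components $\varphi(\beta)Y_{lm}(\hat{\mathbf y})/\sin2\beta$, where $\tan\beta=2y/(\sqrt3\,r_{12})$ and

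$$
-\varphi''+\frac{l(l+1)}{\sin^2\beta}\varphi=s^2\varphi,\qquad\varphi(0)=0 .
$$

If $\Phi$ is an interacting channel with exponent $s$, Green's identity gives

$$
(s'^2-s^2)\langle\Phi|\Phi_{s'}\rangle\propto\Delta_l(s'),\qquad \Delta_l=\varphi'(\pi/2)-\frac8{\sqrt3}(-1)^l\varphi(\pi/6), \tag{2}
$$

with a nonzero coefficient. Hence $\Delta_l(s)=0$, which is the usual condition [2,4].

For $l=0$ the only root with $s^2\le1$ is $s_0$. For $l\ge1$ we use a comparison argument, as in Ref. [4]. At $s=l$ the solution is $\sin^{-l}\!\beta\int_0^\beta\sin^{2l}\!\beta'\,d\beta'$. Sturm comparison with it gives $\varphi'(\pi/2)/\varphi(\pi/6)\ge\sqrt3\,(2l+1)2^l>8/\sqrt3$ whenever $s^2\le l^2$. All exponents other than $s_0$ are therefore real and exceed $\max(1,l)$. We label them $s_\nu$, counting the $2l+1$ values of $m$ as one channel. We shall prove that

$$
s_\nu\ \text{is transcendental},\qquad s_\nu-s_{\nu'}\notin\mathbb Q\quad(\nu\ne\nu'). \tag{3}
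$$

Write $\varphi=(e_+-e_-)/2i$, with

$$
e_\pm=(\partial_\beta-l\cot\beta)\cdots(\partial_\beta-\cot\beta)e^{\pm is\beta}=\Pi_l(\pm is,\cot\beta)\,e^{\pm is\beta}.
$$

The polynomial $\Pi_l$ has integer coefficients and parity $(-1)^l$, and is monic of degree $l$ in its first argument. Induction on $l$ gives $e_+(\pi/2)=\alpha_{l-1}e^{i\pi s/2}$ and $e_+'(\pi/2)=\alpha_le^{i\pi s/2}$, where $\alpha_{-1}=1$ and $\alpha_l=i^{l+1}(s-l)(s-l+2)\cdots(s+l)$. With $u=e^{i\pi s/3}$ and $b_l(s)=\Pi_l(is,\sqrt3)$, the condition $\Delta_l=0$ becomes

$$
u^3+(-1)^l=\frac{8(-1)^l}{\sqrt3\,\alpha_l(s)}\left[b_l(s)u^2-b_l(-s)u\right]. \tag{4}
$$

If $s$ were algebraic and irrational, $u$ would be transcendental by the Gelfond–Schneider theorem [8], contradicting Eq. (4).

If $s$ is rational, $u$ is a root of unity and Eq. (4) is a cubic over $\mathbb Q(\sqrt{-3})$. This forces $u^{12}=1$ or $u^{18}=1$, so $2s$ or $3s$ is an integer. If $3s$ is an integer but $s$ is not, the minimal polynomial of $u$ is $u^3-e^{i\pi s}$, whose constant term disagrees with Eq. (4). If $s$ is half an odd integer, multiply Eq. (4) by $2^{l+1}\sqrt3\,\alpha_l$. The right side is 16 times an algebraic integer, while the squared modulus of the left side is 6 times an odd number. This is impossible.

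There remain the integers $s>l$. The solution that is even about $\beta=\pi/2$ is $\sin^\kappa\!\beta\;{}_2F_1(-n,n+\kappa;\frac12;\cos^2\beta)$, where $\kappa$ is whichever of $l+1$ and $-l$ makes $n=(s-\kappa)/2$ an integer. At $\beta=\pi/6$ the $k$th term of the series is an integer times $3^k/\binom{2k}{k}$. For $k\ge1$, the power of 3 dividing $\binom{2k}{k}$ is at most $2k<3^k$. The sum is thus congruent to 1 modulo 3, and the even solution does not vanish at $\pi/6$.

If $s-l$ is odd, $\varphi$ is the even solution, so $\Delta_l\neq0$. If $s-l$ is even, $\varphi(\pi/2)=0$. Then $\Phi_s$ has no contact singularity, and if $\Delta_l(s)=0$ it is orthogonal to $\Phi$. Equation (2) therefore requires a double zero of $\Delta_l$. But $d\Delta_l/ds$ is an algebraic number plus a nonzero algebraic multiple of $\pi\tilde\varphi(\pi/6)$, where $\tilde\varphi=(e_++e_-)/2$ is now the even solution. Since $\pi$ is transcendental, this does not vanish. The first part of Eq. (3) follows.

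For the second part, regard $s$ as a variable and let $\overline{\mathbb Q}$ denote the algebraic numbers. The cubic (4) is irreducible over $\overline{\mathbb Q}(s)$. Otherwise it would have a rational root $u(s)$, whose zeros and poles could lie only at the real zeros of $\alpha_l$. For real $s$ the roots are permuted by $u\to1/\bar u$, and as $s\to\infty$ they tend to three distinct points of the unit circle. Hence $|u(s)|=1$ on the real axis, so $u(s)$ has no zeros or poles and is constant. The limit $s\to\infty$ then requires both $u^3=-(-1)^l$ and $u=(-1)^l$, a contradiction.

Now let $s$ and $s+k$, with $k$ rational, be exponents for $l$ and $l'$. Their cubics have a common root over $\overline{\mathbb Q}(s)$, so $b_l(s)/\alpha_l(s)$ is a constant multiple of $b_{l'}(s+k)/\alpha_{l'}(s+k)$. The outermost poles of $b_l/\alpha_l$ are at $s=\pm l$, since there $e_+$ is a nonzero multiple of $\sin^{-l}\beta$. Thus $l=l'$ and $k=0$, which proves Eq. (3). In particular, the interacting universal levels $(s_\nu+1+2n)\hbar\omega$ of three trapped bosons have no accidental degeneracy among themselves.

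We next describe a universal $N$-body state near a configuration consisting of separate pairs and triples. With $Z$ denoting the centers of the clusters and the positions of the other atoms,

$$
\Psi=\sum_{\rm channels}\Big[\prod_{\rm clusters}\rho^{\gamma}\Phi\Big]\,f(\{\rho^2\},Z), \tag{5}
$$

where the $f$ are analytic and the series converges geometrically. To see this, let $H_0$ be the sum of the cluster Hamiltonians and the noninteracting Hamiltonian $H_Z$ of the variables $Z$. Let $\chi(\{\rho\},Z)$ be a cutoff equal to one near the configuration. Then

$$
\chi\Psi=e^{-(H_0-E)}\chi\Psi+\int_0^1dt\,e^{-t(H_0-E)}[H_0,\chi]\Psi .
$$

In each channel the kernel is an oscillator kernel in $Z$ times, for each cluster,

$$
(\rho\rho')^{\gamma-s}\frac{\omega}{\sinh\omega t}\,I_s\!\left(\frac{\omega\rho\rho'}{\sinh\omega t}\right)e^{-\frac\omega2(\rho^2+\rho'^2)\coth\omega t},
$$

with $s=\gamma+\frac12$ for a pair. Since $B=0$, this may also be used in the Efimov channel, with $s=s_0$.

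The last expression is $\rho^\gamma$ times an entire function of $\rho^2$. The commutator is supported away from the configuration, which supplies a factor $e^{-{\rm const}/t}$. Using $|I_s(z)|\le|z/2|^se^{|z|}/\Gamma(s+1)$ for real $s$, one finds that the $f$ are analytic in a fixed complex neighborhood and grow at most exponentially with the exponents. This proves Eq. (5). The Schrödinger equation determines the Taylor coefficients of $f$ in any one $\rho^2$ recursively from the value at $\rho=0$. The Efimov channel is therefore absent from Eq. (5).

It follows that $A$ is analytic wherever $\mathbf c_{12},\mathbf r_3,\dots,\mathbf r_N$ are distinct. Near $\mathbf y=0$,

$$
A=\sum_\nu y^{s_\nu-1}\left[C_\nu+y^2C_\nu^{(1)}+y^4C_\nu^{(2)}+\cdots\right]. \tag{6}
$$

Each $C_\nu$ is a spherical harmonic of order $l$ in $\hat{\mathbf y}$ with coefficients analytic in $Z$. The term $C_\nu^{(j)}$ is obtained from it by applying a polynomial of degree $j$ in $H_Z$. If all $C_\nu$ vanish, then $A\equiv0$.

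We shall integrate such expansions using the singular asymptotics lemma [9]. Suppose $g(t,x)$ is smooth in $x$ for $|x|\ll|t|$ and can be expanded at the origin in homogeneous functions $g_d$. For irrational degree $d$,

$$
\int\chi(t)\,g_d\,d^nt={\rm f.p.}\!\int g_d\,d^nt-{\rm f.p.}\!\int[1-\chi(t)]\,g_d\,d^nt, \tag{7}
$$

where f.p. is Hadamard's finite part at large $t$. The first term on the right is homogeneous in $x$ of degree $d+n$, and the second is smooth. Terms of rational degree produce only rational degrees and logarithms. Hence the terms of irrational degree in $\int\chi g\,d^nt$ are the finite-part integrals. By Eq. (3), contributions of different channels cannot cancel, and each channel may be treated separately.

We now take the first step, which is to show that for $N\ge5$

$$
\int d\hat{\mathbf r}_{34}\,A=0 \tag{8}
$$

at fixed $\mathbf c_{34}$ and $r_{34}$, provided the ball swept out by atoms 3 and 4 contains no other atom.

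Let $\rho$ and $\mathbf c$ be the hyperradius and center of the triple 345, and let $F=\int d\Omega\,\Phi_0\Psi$ be the projection on its Efimov channel. The three atoms stay within a distance $\sqrt{2/3}\,\rho$ of $\mathbf c$. As long as this ball contains no other atom, $F$ is analytic in $\rho$. It vanishes for small $\rho$, and so vanishes throughout this range.

Bring atoms 1 and 2 close to one point on the surface of the ball. In this step we put

$$
h=2\rho^2-3|\mathbf r_1-\mathbf c|^2,\qquad\mathbf y=\mathbf r_2-\mathbf r_1,\qquad q=y^2 .
$$

Atom 3 can touch atom 1 only if $h\ge0$, and then $r_{45}^2=h$. We use as coordinates $h$, $\mathbf y$, and $Z=(\mathbf c_{123},\mathbf c_{45},\mathbf r_6,\dots)$, the last evaluated with $\mathbf r_3=\mathbf r_1$. We also write $\boldsymbol\xi=\mathbf c_{123}-\mathbf c_{45}$ and $\mathbf v=\mathbf r_1-\mathbf c_{45}=\boldsymbol\xi-\mathbf y/3$, so that $\rho^2=h/2+2v^2/3$. Projecting the Schrödinger equation gives

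$$
\mathcal DF=S_1+S_2+\delta(\mathbf y)S_{12}, \tag{9}
$$

$$
\mathcal D=\partial_\rho^2+\frac5\rho\partial_\rho+\frac{4-s_0^2}{\rho^2}+\frac13\nabla_c^2+\sum_{k\ne3,4,5}\nabla_k^2+2(E-V_{\rm trap}).
$$

Here $S_1\propto\rho^{-4}h_+^{1/2}\langle\Phi_0A_{13}\rangle$, where $A_{13}$ is the contact amplitude of the pair 13, the brackets average over $\hat{\mathbf r}_{45}$, and $h_+^j$ means $h^j$ for $h>0$ and zero otherwise. Contacts of atom 1 with atoms 3, 4, and 5 contribute equally. The source $S_2$ is the image of $S_1$ under $1\leftrightarrow2$, and $S_{12}$ vanishes for $h<0$.

Near $r_{45}=0$ we have $\Phi_0=(v/r_{45})g_1+g_2$. By rotational and scale invariance, $g_1$ is a power series in $r_{45}^2/v^2$, with nonzero constant term, and $g_2$ is a power series in $r_{45}^2/v^2$ and $(\mathbf r_{45}\cdot\mathbf v)^2/v^4$. By Eq. (5), channel $\nu$ of $A_{13}$ is $q^\sigma(f_1/r_{45}+f_2)$, with $\sigma=(s_\nu-1-l)/2$. Both $f_1$ and $f_2$ are harmonic polynomials of degree $l$ in $\mathbf y$. Their coefficients are analytic in $(q,r_{45}^2,Z)$ and $(q,\mathbf r_{45},Z)$, respectively.

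At unitarity $\langle g_2\rangle=\langle f_2\rangle=0$. Channel $\nu$ of $S_1$ is therefore $S=S'+S''$, where

$$
S'\propto\rho^{-4}h_+^{-1/2}q^\sigma\,v\,g_1f_1,\qquad S''\propto\rho^{-4}h_+^{1/2}q^\sigma\langle g_2f_2\rangle . \tag{10}
$$

Our aim is to prove $f_1=0$. We begin by showing that, since $F$ vanishes when both atoms are outside the ball,

$$
S=\mathcal DU,\qquad U=h_+^{3/2}q^{\sigma+1}\times(\text{a formal power series in }h,\mathbf y). \tag{11}
$$

Give $h$ and $\mathbf y$ degree one. The function $F$ is an integral over $\mathbf r_3$ of $r_{45}\langle\Phi_0\Psi\rangle$. Applying Eqs. (5) and (7) to it, with the part proportional to $1/r_{12}$ treated separately, expands $F$ in homogeneous distributions. Those from channel $\nu$ have degrees in $s_\nu+\frac12+\mathbb Z$.

Take the $z$ axis along $\boldsymbol\xi$ and put $\zeta=h/4\xi$. To leading order, the heights of the two atoms above the surface are $z_1=-\zeta$ and $z_2=y_z-\zeta$, and $\mathcal D$ is

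$$
\mathcal D_0=2(\partial_\zeta^2+\partial_\zeta\partial_{y_z}+\nabla_y^2).
$$

Let $\mathcal M$ consist of the finite sums of $h_+^{j-1/2}q^{\sigma+j'}$ times monomials in $\mathbf y$, with $j,j'$ integers. A star will denote the exchange $1\leftrightarrow2$.

Suppose that $U+U^*$, with $U$ a finite sum of the form (11), reproduces channel $\nu$ of $F$ below degree $d$, and that $\mathcal DU=S$ below degree $d-2$. The degree-$d$ term $V$ of $F-U-U^*$ vanishes for $z_1,z_2>0$, and

$$
\mathcal D_0V=\Sigma+\Sigma^*+\kappa\,\delta(\mathbf y)\zeta_+^{d+1},\qquad\Sigma\in\mathcal M . \tag{12}
$$

Let $k$ and $\mathbf p$ be conjugate to $\zeta$ and $\mathbf y$. Since the exponents in $\mathcal M$ are half-odd and irrational, Fourier transformation maps $\mathcal M$ one-to-one onto the functions $(ik)^{-j-1/2}(p^2)^{-\sigma'}P(k,\mathbf p)$, with $\sigma'\in\sigma+\frac32+\mathbb Z$ and $P$ a polynomial. Since $d$ is irrational, $V$ is obtained by dividing the source by the symbol of $\mathcal D_0$, which is proportional to $k^2+kp_z+p^2$.

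For $z_1>0$ the $k$ integral of the term $\Sigma$ is given by a single pole. Fix $\mathbf p_\perp\ne0$ and set $p_z=(2/\sqrt3)p_\perp\sinh t$. At the pole

$$
ik=\tfrac2{\sqrt3}\,p_\perp\cosh\!\big(t-\tfrac{i\pi}6\big),\qquad p^2=\tfrac43\,p_\perp^2\cosh\!\big(t-\tfrac{i\pi}6\big)\cosh\!\big(t+\tfrac{i\pi}6\big).
$$

Let $w(t)$ be the transform of $\Sigma$ there, and $\check w(t)$ the same with $\mathbf p_\perp$ reversed. Both are analytic for $|{\rm Im}\,t|<\pi/3$. Shifting the contour to $t=\tau+i\pi/6$, we find that for $z_1,z_2>0$ the transverse transform of $V$ is proportional to the Sommerfeld integral

$$
\int d\tau\Big[w\big(\tfrac{i\pi}6+\tau\big)+\check w\big(\tfrac{i\pi}6-\tau\big)+\frac{\kappa'}{\cosh^{d+2}\tau}\Big]
\exp\Big\{-p_\perp\Big[\frac{z_1+z_2}{\sqrt3}\cosh\tau+i(z_1-z_2)\sinh\tau\Big]\Big\},
$$

where $\kappa'\propto\kappa$.

This vanishes for $z_1,z_2>0$, and by analyticity for all $z_1+z_2>0$. Fourier inversion in $z_1-z_2$ shows that the first bracket is zero. At $\tau=i\pi/6$ its last two terms are regular, whereas $p^2=0$ in the first. Since $\sigma'$ is irrational, the first term has a branch point there unless $w\equiv0$.

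Thus $P$ vanishes on the irreducible quadric $k^2+kp_z+p^2=0$ and is divisible by the symbol. It follows that $\kappa=0$ and $V=V_1+V_1^*$, with $V_1\in\mathcal M$ and $\mathcal D_0V_1=\Sigma$.

It remains to check the powers in $V_1$. We have $|\nabla q|^2=8q$, so $\mathcal D$ lowers the power of $q$ by at most one, and $\Sigma$ is $h_+^{-1/2}q^\sigma$ times a polynomial. On $\mathcal M$, the operator $\mathcal D_0$ lowers the smallest power of $h$ by exactly two. It lowers the smallest power of $q$ by exactly one, because of the term $y_z\partial_\zeta\partial_q$. Hence $V_1$ has the form (11). Adding it to $U$ completes the induction.

We next separate $S'$ from $S''$, using the fact that only $S'$ contains an odd power of $v$. With fixed Cartesian axes, write

$$
y_x+iy_y=\eta,\qquad y_z=\eta\mu,\qquad y_x-iy_y=q/\eta-\eta\mu^2 ,
$$

and re-expand Eq. (11) in powers of $h$ and $q$ at fixed $\eta,\mu,Z$. A subscript 0 will mean the value at $q=0$, where $\mathbf y_0$ is a complex null vector.

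The coefficients of $U$ are now formal Laurent series in $\eta$. Those of $\mathcal D$ and $S''$ belong to the field $\mathcal K$ of rational functions of $\eta,\mu$ with coefficients meromorphic in $Z$. Those of $S'$ belong to $v_0\mathcal K$, where

$$
v_0=\big(\xi^2-\tfrac23\,\boldsymbol\xi\cdot\mathbf y_0\big)^{1/2}.
$$

This is the square root of a nonconstant linear function of $\eta$, so it is not in $\mathcal K$.

At $h=q=0$ the metric of $\mathcal D$ gives $|\nabla h|^2=32v_0^2$, $\nabla h\cdot\nabla q=8\,\boldsymbol\xi\cdot\mathbf y_0$, and $|\nabla q|^2=0$. The part of $\mathcal D$ that lowers the degree in $(h,q)$ by two is therefore

$$
\mathcal D_*=16\,\partial_h\big(2v_0^2\,\partial_h+\boldsymbol\xi\cdot\mathbf y_0\,\partial_q\big). \tag{13}
$$

It is injective on each homogeneous part of $U$, as one sees from the lowest power of $h$. The coefficients of $U$ are thus determined recursively by linear equations over $\mathcal K+v_0\mathcal K$, and lie in that field. Since $\mathcal D$ preserves the two summands, $S'=\mathcal DU'$, where $U'$ is the part of $U$ with coefficients in $v_0\mathcal K$.

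Suppose $f_1\ne0$, and let $n$ be its lowest degree in $(h,q)$. By the recursion following Eq. (5), the terms of that degree are fixed by the term $h^n$. The leading part of $S'$ is consequently proportional to

$$
v_0^{-3}f(\mathbf y_0)\sum_{j=0}^n\pi_j\,h^{n-j-1/2}q^{\sigma+j},\qquad\pi_0=1 . \tag{14}
$$

The $\pi_j$ are numbers. The function $f$ is a nonzero harmonic polynomial, so it is not divisible by $y^2$ and $f(\mathbf y_0)\not\equiv0$.

Since $S'=\mathcal DU'$, expression (14) is in the range of $\mathcal D_*$. This range is annihilated by the linear functional

$$
\ell(h^aq^b)=\Gamma(a+1)\Gamma(b+1)\,x^{b-\sigma},\qquad x=-\frac{\boldsymbol\xi\cdot\mathbf y_0}{2v_0^2},
$$

because $\ell(\partial_hW)=\ell(W)$ and $\ell(\partial_qW)=\ell(W)/x$. On the sum in Eq. (14), however, $\ell$ gives a polynomial in $x$ with nonzero constant term, and $x$ is not constant. This is a contradiction. Hence $f_1=0$ in every channel, and $\langle A_{13}\rangle=0$ near the triple coincidence. Analyticity and a relabeling of the atoms give Eq. (8).

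In the second step we consider rotations of atoms 1 to 4 about their center of mass, with the other atoms far away. Let $\mathbf y=\mathbf r_3-\mathbf c_{12}$ again, and put $\boldsymbol\xi_k=\mathbf r_k-\mathbf c_{123}$. Choose any $z$ axis, and project $A$ onto four-body angular momentum $L$, with $M=0$ and parity $(-1)^L$. The projection satisfies Eqs. (6) and (8), and its amplitudes have the form

$$
C_\nu=\sum_{m=0}^{\min(l,L)}c_m\,P_L^m(\cos\Theta)\,P_l^m(\cos\vartheta)\cos m\phi .
$$

Here $\Theta$ is the polar angle of $\boldsymbol\xi_4$, and $\vartheta,\phi$ are the angles of $\mathbf y$ about $\boldsymbol\xi_4$, with $\phi$ measured from the plane containing the $z$ axis. The $c_m$ depend on $\xi_4$ and on the variables that are not rotated. Suppose $C_\nu\neq0$, and let $j$ be the smallest $m$ that occurs.

Take $\mathbf X=2(\mathbf c_{34}-\mathbf c_{12})$ along $z$. The integral (8) runs over the sphere $|\mathbf y-\mathbf X/2|=X/2-\lambda$, with $\boldsymbol\xi_4=\mathbf X-4\mathbf y/3$, and it vanishes for $\lambda>0$. Near $\mathbf y=0$ we have $y_z\simeq\lambda$ and $\sin\Theta\simeq4y_\perp/3X$, while $\phi$ is constant and equal to 0 or $\pi$. The term $m$ therefore has degree $s_\nu-1+m$ in $(y_\perp,\lambda)$.

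The operator $H_Z$ changes $m$ by at most one, through the Coriolis coupling. Thus $y^{s_\nu-1+2i}C_\nu^{(i)}$ has degree at least $s_\nu-1+j+i$ and is subleading. The antipodal point of the sphere contributes equally, by Bose symmetry. With $x=y_z/y$, the leading contribution of channel $\nu$ is a nonzero multiple of

$$
\lambda^{s_\nu+1+j}\,c_j\;{\rm f.p.}\!\int_0^1dx\,x^{-s_\nu-2-j}(1-x^2)^{j/2}P_l^j(x).
$$

The integral is the Mellin transform of a nonzero polynomial with rational coefficients. It is a nonzero rational function of $s_\nu$, and cannot vanish at a transcendental number. This contradicts Eq. (8), so the projection of $A$ is zero.

The sum of these projections over $L$ is the average over the group $O(2)$ of rotations about the axis and reflections in planes containing it. After relabeling,

$$
\int_{O(2)}dg\;A(g\mathbf c_{12},\mathbf r_3,g\mathbf r_4,g\mathbf r_5,\mathbf r_6,\dots)=0 \tag{15}
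$$

for every axis through $\mathbf c_{1245}$. We derived this with the remaining atoms far away. The moving atoms trace only circles, whose complement is connected. By analyticity, Eq. (15) holds whenever the remaining atoms avoid these circles.

In the third step we let atom 3 approach the circle traced by the pair. Choose a generic axis in the plane of $\mathbf c_{12},\mathbf r_4,\mathbf r_5$, and let $\mathbf n$ be the normal to this plane. The two components of $O(2)$ then give the same integral. Put $\mathbf r_3=\mathbf c_{12}+\lambda\mathbf e$, with $\mathbf e$ any unit vector in the plane. The coefficient of $\lambda^{s_\nu}$ in Eq. (15) gives

$$
{\rm f.p.}\!\int_{-\infty}^\infty d\tau\,(1+\tau^2)^{(s_\nu-1)/2}\,C_\nu\!\left(\frac{\mathbf e-\tau\mathbf n}{\sqrt{1+\tau^2}}\right)=0 . \tag{16}
$$

Expand $C_\nu$ in harmonics $Y_{lm}$ about $\mathbf n$. Different $m$ are separated by varying $\mathbf e$, and each is multiplied by ${\rm f.p.}\int_{-1}^1dx\,(1-x^2)^{-s_\nu/2-1}P_l^{|m|}(x)$. For even $l-m$ this equals $\Gamma[(|m|-s_\nu)/2]/\Gamma[(|m|+1-s_\nu)/2]$ times $\sqrt\pi$ times a nonzero rational function of $s_\nu$ with rational coefficients. It does not vanish, so only odd $l-m$ can occur. In other words, *$C_\nu$ is odd under reflection of $\hat{\mathbf y}$ in the plane spanned by $\boldsymbol\xi_4$ and $\boldsymbol\xi_5$.*

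For $N\ge6$ the same is true of the plane spanned by $\boldsymbol\xi_4$ and $\boldsymbol\xi_6$. The product of the two reflections is a rotation about $\boldsymbol\xi_4$. For a dense set of configurations its angle is an irrational multiple of $\pi$, and $C_\nu$ is then axially symmetric about $\boldsymbol\xi_4$. An axially symmetric function is even under both reflections, so $C_\nu=0$. Therefore $A\equiv0$, as claimed.

Such a $\Psi$ solves the noninteracting equation everywhere, since the remaining coincidence sets have codimension at least six and are removable for locally square-integrable solutions. It is an ideal-gas eigenstate that vanishes at contact.

For $N=5$ there is only one plane, and we go one order further in $\lambda$. Reversing the rotation angle in Eq. (15) is equivalent to reflecting all atoms in the fixed plane. We may thus replace $A$ by the average of $A$ and its mirror image. We know that $C_\nu$ changes sign under reflection in the instantaneous plane of $\boldsymbol\xi_4$ and $\boldsymbol\xi_5$, which is tilted in proportion to $\lambda\tau$. The product of the two reflections is a small rotation about a vector $\boldsymbol\Omega$ in the plane.

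To lowest order the averaged amplitude is therefore proportional to $\lambda\tau\,\boldsymbol\Omega\cdot\mathbf JC_\nu$, where $\mathbf J$ is the total relative angular momentum. This function is again odd under reflection of $\hat{\mathbf y}$, since a rotated universal state is universal. The terms $C_\nu^{(1)}$ enter only at order $\lambda^{s_\nu+2}$. The coefficient of $\lambda^{s_\nu+1}$ is thus Eq. (16) for $\boldsymbol\Omega\cdot\mathbf JC_\nu$, with an extra factor $\tau$. The same calculation now eliminates odd $l-m$, so $\boldsymbol\Omega\cdot\mathbf JC_\nu=0$.

If $d_4$ and $d_5$ are the signed distances of atoms 4 and 5 from the axis, the height of $\boldsymbol\xi_k$ above the plane is proportional to $d_k+(d_4+d_5)/3$. Different axes therefore give independent vectors $\boldsymbol\Omega$. Hence $\boldsymbol\xi_4\cdot\mathbf J$ and $\boldsymbol\xi_5\cdot\mathbf J$ annihilate $C_\nu$. So does their commutator, which is proportional to $(\boldsymbol\xi_4\times\boldsymbol\xi_5)\cdot\mathbf J$. Thus $C_\nu$ is rotationally invariant and odd under a reflection, and $A$ is a pseudoscalar.

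This exception really occurs. For five atoms $B$ depends on two relative vectors, from which no pseudoscalar can be formed, so every $0^-$ state is universal. To construct interacting ones we use the standard energy form for contact interactions [10]. It is the sum of a free part and a positive multiple of

$$
\langle A|D-T_3-T_4-T_5-T'|A\rangle , \tag{17}
$$

and it is closed and bounded below if this expression is comparable to $\langle A|D|A\rangle$. In terms of the momentum $\mathbf p$ of atom $k$ relative to the pair, $D=(3p^2/4+\epsilon)^{1/2}$, and $T_k$ has the kernel $\pi^{-2}(p^2+p'^2+\mathbf p\cdot\mathbf p'+\epsilon)^{-1}$. Here $\epsilon>0$ contains the energy of the other Jacobi coordinates. The operator $T'$ couples disjoint pairs and acts only on the $s$ wave of the second pair.

A pseudoscalar function of three vectors has zero average over the direction of any one of them. Hence $T'$ drops out, and the $T_k$ act only on $l\ge1$. Their partial waves are Legendre functions $Q_l(z)$ with $z\ge2$, for which $0<Q_l\le Q_1\le4/(9z^2)$. Schur's test gives

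$$
\frac{|\langle A|T_k|A\rangle|}{\langle A|D|A\rangle}\le\frac8{\sqrt3\,\pi}\int_0^\infty\frac{dx}x\,Q_1\!\left(x+\frac1x\right)\le\frac{16}{9\sqrt3\,\pi}<\frac13 .
$$

The form is therefore closed and bounded below in this sector. With the trap added, its spectrum is discrete and the eigenfunctions span its domain. That domain contains functions with $A\ne0$, so some eigenfunctions are interacting. This completes the proof.

We finally consider what the result means for larger systems. For a normalizable eigenstate, both $\partial E/\partial\theta$ and the leading three-body loss rate are proportional to $\int|B|^2$ [11]. Every interacting level of six or more bosons at unitarity therefore shifts with $\theta$, and decays if recombination is allowed. The same holds for five bosons in the $0^+$ sector, which has the symmetry of a condensate.

The exact decoupling found for three atoms thus does not extend to many, and cannot by itself rule out log-periodic terms in the bulk energy of the kind discussed in Ref. [12]. Our argument gives no lower bound on $\int|B|^2$, however. A $\theta$-independent energy per particle proportional to $n^{2/3}$, where $n$ is the density, could still be a good approximation or emerge as $N\to\infty$.

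In conclusion, five is the largest number of trapped bosons at unitarity for which an interacting eigenstate can be independent of the three-body parameter. The proof needs two atoms outside a triple, so it does not decide whether the nearly universal four-boson levels of Refs. [5,6] are exactly universal. That question remains open here, as do the size of the $\theta$ dependence at large $N$ and the extension to finite scattering length.

---

[1] P. Makotyn *et al.*, Nature Phys. **10**, 116 (2014); C. Eigen *et al.*, Nature **563**, 221 (2018).

[2] V. Efimov, Sov. J. Nucl. Phys. **12**, 589 (1971); Nucl. Phys. A **210**, 157 (1973).

[3] S. Jonsell, H. Heiselberg, and C. J. Pethick, Phys. Rev. Lett. **89**, 250401 (2002).

[4] F. Werner and Y. Castin, Phys. Rev. Lett. **97**, 150401 (2006).

[5] S. Tölle, H.-W. Hammer, and B. Ch. Metsch, arXiv:1008.0551. For exploratory spectra of five and six bosons, see arXiv:1210.8373.

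[6] D. Blume, M. W. C. Sze, and J. L. Bohn, Phys. Rev. A **97**, 033621 (2018).

[7] E. Blåsten, L. Päivärinta, and J. Sylvester, Commun. Math. Phys. **331**, 725 (2014); E. Blåsten, arXiv:1803.10917.

[8] A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975). The theorem states that every value of $\alpha^\beta$ is transcendental if $\alpha\neq0,1$ is algebraic and $\beta$ is algebraic and irrational.

[9] J. Brüning and R. Seeley, Adv. Math. **58**, 133 (1985); D. Grieser and M. J. Gruber, arXiv:math/0009161.

[10] G. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincaré A **60**, 253 (1994); D. Ferretti and A. Teta, arXiv:2403.12594. We use the bosonic form of the latter paper without its regularizing term.

[11] F. Werner and Y. Castin, Phys. Rev. A **86**, 053633 (2012); E. Braaten, D. Kang, and L. Platter, Phys. Rev. Lett. **106**, 153005 (2011).

[12] E. Braaten, H.-W. Hammer, and T. Mehen, Phys. Rev. Lett. **88**, 040401 (2002).
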